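\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{Definition}{Definition}[section]
\newtheorem{Example}[Definition]{Example}
\newtheorem{Remark}[Definition]{Remark}
\theoremstyle{plain}
\newtheorem*{Theoremx}{Theorem}
\newtheorem{Proposition}[Definition]{Proposition}
\newtheorem{Lemma}[Definition]{Lemma}

\newcommand{\OO}{\mathcal{O}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\sm}{\mathrm{sm}}
\newcommand{\Lg}{\mathfrak{g}}
\newcommand{\Lv}{\mathfrak{v}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\I}{\mathrm{I}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\III}{\mathrm{III}}
\newcommand{\IV}{\mathrm{IV}}

\begin{document}

\title[Logarithmic vector fields on elliptic surfaces]{Logarithmic vector fields and infinitesimal automorphisms of elliptic surfaces}
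\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of the four main theorems of Martin on global vector fields and connected automorphism schemes of elliptic surfaces in arbitrary characteristic. The main observation is that a multiplicative vector field has no zeros when it is regarded as a logarithmic vector field along suitable reduced fibers. One Chern class computation then determines all Swan conductors of the fibration. The exceptions in characteristics $2$ and $3$ come from the three fiber singularities whose Tjurina number is larger than in characteristic $0$.
\end{abstract}

\maketitle

\noindent{\bf Contents}
\begin{itemize}
\item[\S\ref{intro}] Introduction \hfill \pageref{intro}
\item[\S\ref{general}] Generalities \hfill \pageref{general}
\item[\S\ref{vertical}] The vertical component \hfill \pageref{vertical}
\item[\S\ref{horizontal}] The horizontal component \hfill \pageref{horizontal}
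\item[\S\ref{examples}] Examples \hfill \pageref{examples}
\item[\S\ref{proofs}] Proofs of the main theorems \hfill \pageref{proofs}
\item[\S\ref{appendix}] Appendix: Two quadratic twists \hfill \pageref{appendix}
\end{itemize}

\section{Introduction}\label{intro}

The automorphisms of a proper variety $X$ form a group scheme \cite{MO}, whose identity component $\Aut_X^0$ has Lie algebra $H^0(X,T_X)$. In positive characteristic this group scheme need not be reduced. One would like to know how many vector fields there are, whether $\Aut_X^0$ is linearly reductive, and how large it is when it is finite. For elliptic surfaces without multiple fibers, the first question goes back to Rudakov and Shafarevich \cite{RS}. Martin \cite{Martin} corrected their classification and treated all three questions for arbitrary elliptic surfaces. This article gives a simpler proof of his four main theorems.

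We fix an algebraically closed field $k$ of characteristic $p\geq 0$. An \emph{elliptic surface} is a relatively minimal fibration $f:X\to C$ of a smooth projective surface over a smooth projective curve, with $f_*\OO_X=\OO_C$ and smooth generic fiber of genus one. It need not have a section. It is \emph{isotrivial} if its $j$-map is constant. Blanchard's Lemma \cite[Theorem 7.2.1]{Brion} provides a homomorphism $f_*:\Aut_X^0\to\Aut_C^0$ making $f$ equivariant. As in \cite{Martin}, its kernel and image are called the \emph{vertical} and \emph{horizontal} components. If $p=0$, every elliptic curve counts as ordinary and $\mu_{p^n}$ means the trivial group.

\begin{Theoremx}[{\bf A}]
For an elliptic surface $f:X\to C$, the following hold:
\begin{enumerate}[(i)]
\item A non-isotrivial $f$ has $h^0(X,T_X)\leq 1$.
\item Suppose that the generic fiber is ordinary or that no fiber is multiple. Then $h^0(X,T_X)\leq 4$, and $h^0(X,T_X)\geq 2$ is only possible if $X$ is
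\begin{enumerate}[(1)]
\item ruled over an elliptic curve, or
\item an Abelian surface isogenous to a product of elliptic curves, or
\item bielliptic with $\omega_X\cong\OO_X$. Such surfaces exist exactly for $p\in\{2,3\}$.
\end{enumerate}
\item Over any field of positive characteristic, and for any fixed smooth projective base curve, $h^0(X,T_X)$ takes arbitrarily large values on elliptic surfaces.
\end{enumerate}
\end{Theoremx}

\begin{Theoremx}[{\bf B}]
If $f:X\to C$ is not isotrivial, then $\Aut_X^0\cong\mu_{p^n}$ for some $n\geq 0$. Thus $\Aut_X^0$ is linearly reductive.
\end{Theoremx}

Call $f$ \emph{special} if $C\cong\PP^1$ and $f$ has exactly two singular fibers, whose types are, for some $r\geq 1$,
\[
\begin{array}{ll}
(\II,\I_{3^{2r}})\text{ or }(\II,\I^*_{3^{2r-1}}) & \text{with } p=3,\text{ or}\\[2pt]
(\II,\I_{2^{2r+1}})\text{ or }(\III,\I_{2^{2r+1}}) & \text{with } p=2.
\end{array}
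\]
Let $h_p$ be the number of supersingular $j$-invariants, increased by $3/8$ if $p=2$ and by $1/3$ if $p=3$.

\begin{Theoremx}[{\bf C}]
Suppose that $f:X\to C$ is not isotrivial and $\Aut_X^0\cong\mu_{p^n}$.
\begin{enumerate}[(i)]
\item If $p^n\geq 3$, then
\begin{equation}\label{igusa}
g(C)\ \geq\ \frac1{48}(p-1)(p^{2n-1}-12p^{n-1}+1)+1-\frac{h_p}2 .
\end{equation}
\item Unless $f$ is special and $p^n\in\{2,3\}$, we have $\Aut_X^0=\ker(f_*)$, and $p^n$ divides the multiplicity of every additive or supersingular fiber.
\end{enumerate}
\end{Theoremx}

\begin{Theoremx}[{\bf D}]
Suppose that $f:X\to C$ has no multiple fibers and $H^0(X,T_X)\neq0$. Then we are in one of the following cases:
\begin{enumerate}[(i)]
\item $c_2(X)=0$ and $f$ is isotrivial.
\item $X$ is rational, $C\cong\PP^1$, and $f$ is isotrivial with a section and two singular fibers.
\item $f$ is special.
\item $p\in\{2,3\}$, $C\cong\PP^1$, and $f$ is isotrivial with exactly one singular fiber.
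\end{enumerate}
\end{Theoremx}

\begin{Remark}
The word ``special'' only abbreviates the case lists of \cite{Martin}. The arXiv version of that paper states \eqref{igusa} without the condition $p^n\geq3$, but the condition is necessary. For $p^n=2$ the right hand side is $1/8$, whereas \cite[\S5.3]{Martin} contains examples over $\PP^1$. For $n=0$ and $p=13$ it is $7/13$.
\end{Remark}

The new step is the proof of Proposition \ref{key}. A multiplicative vector field on $X$ is a nowhere vanishing section of $T_X(-\log B)$ for a suitable union $B$ of reduced fibers, so this bundle has $c_2=0$. This expresses every Swan conductor through a Tjurina number, for vertical and horizontal vector fields alike. Where the Tjurina number jumps, the singular scheme of the fiber also bounds the group: $\Aut_X^0$ embeds into it (Proposition \ref{height}).

These two arguments replace the deformation theory of fibers, the lifting of actions to blow-ups, and the classification of $\mu_{p^n}$-actions on the cuspidal cubic used in \cite{Martin}. There are three further simplifications. The wedge product of two vector fields replaces the analysis of Albanese maps and of covers removing wild fibers. A single conductor inequality replaces the lattice computations. Finally, one explicit derivation yields Theorem (A) (iii), without a Belyi theorem.

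No result of \cite{Martin} is used in the proofs, but several of its ideas are: the division into vertical and horizontal components, the comparison of a formula for $c_2$ with Ogg's formula, the use of Igusa curves and of weights at a fixed point in Proposition \ref{verticalgroup}, the use of an isolated fixed point to stabilize a cuspidal fiber, and the quadratic twists. Diagonalizing multiplicative vector fields and counting their zeros goes back to \cite{RS}. Logarithmic vector fields along singular divisors are due to Saito \cite{Saito}, and the relation between their Chern classes and Tjurina numbers is known over $\mathbb C$; see \cite[\S6]{Langer} and \cite[\S3]{DS}. Quotients of $E\times\PP^1$ like the one in Section \ref{examples} were studied by Katsura and Ueno \cite{KU}. Among related works, Ito \cite{Ito} classifies extremal elliptic surfaces in characteristics $2$ and $3$, which overlaps with Lemma \ref{few}. Fong and Maccan \cite{FM} describe elliptic surfaces with constant Jacobian, which, like \cite[\S4]{Martin}, gives more than Lemma \ref{constant}. Stadlmayr \cite{Sta} classifies rational elliptic surfaces with vector fields for $p\neq2$.

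Section \ref{general} lists the classical facts we need and proves the formula for the Swan conductors. Sections \ref{vertical} and \ref{horizontal} treat the two components, and Section \ref{examples} constructs surfaces with many vector fields. The theorems are deduced in Section \ref{proofs}. The appendix records two quadratic twists.

\section{Generalities}\label{general}

\subsection{Multiplicative vector fields}\label{mult}
A vector field $D$ on a smooth variety $Y$ is \emph{multiplicative} if $p>0$ and $D^p=D\neq0$. Such vector fields correspond to faithful $\mu_p$-actions, and the fixed scheme of the action is the zero scheme of $D$. If the Lie algebra of a group scheme $G\subseteq\Aut_Y$ is spanned by $D$, then this $\mu_p$ is the Frobenius kernel $G[\Fr]$, so it is normal in $G$ (see \cite[II, \S7]{DG}). We use three elementary facts.

\begin{enumerate}
\item[(M1)] Let $Q$ be a zero of $D$. Since $D^p=D$, the ring $\widehat\OO_{Y,Q}$ and each of its $D$-stable ideals are direct sums of eigenspaces, with eigenvalues in $\FF_p$ called \emph{weights}. Hence there are coordinates with $D=\sum a_ix_i\partial_{x_i}$, the zero scheme of $D$ is smooth, and each $D$-stable principal ideal is generated by an eigenvector.
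\item[(M2)] If $Y$ is $\Aff^1$ or a supersingular elliptic curve, every vector field with $D^p=D$ has a zero. Indeed, a vector field without zeros is translation invariant and satisfies $D^p=0$.
\item[(M3)] A connected group scheme acting on $Y$ preserves each connected component of the fixed scheme of a normal subgroup scheme.
\end{enumerate}

\subsection{Elliptic surfaces}
From now on, $f:X\to C$ is an elliptic surface, $K=k(C)$, and $\chi=\chi(X,\OO_X)$. The Jacobian $J$ of the generic fiber $X_\eta$ is also the identity component of $\Aut_{X_\eta/K}$. Fibers are written as $mF$, where $m$ is the multiplicity. A fiber is \emph{singular} if $F$ is not an elliptic curve, and \emph{additive} if $F$ is not of type $\I_n$ with $n\geq0$. In the additive case, the smooth locus $F^{\sm}$ of the scheme $F$ is a non-empty disjoint union of affine lines.

Let $e(F)$ be the Euler number of $F$. Let $\delta_F$ be the Swan conductor of $J[\ell]$ at $f(F)$, which does not depend on the prime $\ell\neq p$ \cite[IV.10]{Sil}.

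\begin{Definition}
Set
\[
\varepsilon_F=\begin{cases}
1&\text{if $p=3$ and $F$ has type $\II$, or $p=2$ and $F$ has type $\III$},\\
2&\text{if $p=2$ and $F$ has type $\II$},\\
0&\text{otherwise}.
\end{cases}
\]
A fiber is \emph{exceptional} if $\varepsilon_F>0$. We say that $f$ has \emph{small conductors} if $\delta_F=\varepsilon_F$ for all fibers.
\end{Definition}

Besides the Kodaira--N\'eron classification of fibers and the classification of surfaces \cite{BM2,BM3}, we use the following facts.

\begin{enumerate}
\item[(E1)] (\emph{Canonical bundle formula} \cite{BM2,Ray}) We have $K_X^2=0$ and $K_X\cdot\Gamma=0$ for each fiber component $\Gamma$. If $p>0$ and $\OO_F(F)$ is trivial, then $m$ is a power of $p$. If all multiplicities $m_i$ are invertible in $k$, then
\[
\omega_X\cong f^*(\omega_C\otimes\mathcal L^{-1})\otimes\OO_X\Big(\sum(m_i-1)F_i\Big),\qquad \deg\mathcal L=-\chi .
\]
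\item[(E2)] (\emph{Ogg's formula} \cite[Chapter 4]{CDL}, \cite[Theorem 6.6]{LLR}) The type of $F$ is the reduction type of $J$ at $f(F)$, and
\[
12\chi=c_2(X)=\sum_F\big(e(F)+\delta_F\big).
\]
Each summand is the valuation of the minimal discriminant of $J$. In particular $\chi\geq0$, with equality if and only if there is no singular fiber. In that case $j$ has no pole, so $f$ is isotrivial.
\item[(E3)] (\emph{Tate's algorithm} \cite[IV.9]{Sil}, \cite[Chapter 5]{SS}) We have $\delta_F\geq\varepsilon_F$, and $\delta_F=0$ if $p\notin\{2,3\}$ or $F$ has type $\I_n$. If $p\neq2$, then $j$ has a pole of order $n\geq1$ at $f(F)$ if and only if $F$ has type $\I_n$ or $\I_n^*$, and then $\delta_F=0$. If $p=2$, then $\delta_F>0$ for all types $\I_n^*$.
\item[(E4)] (\emph{Conductor inequality}) Let $A$ be an elliptic curve over $k(t)$ and let $\ell\neq p$ be a prime with $A(k(t))[\ell]=0$. With $I_P$ the inertia group and $\delta_P$ the Swan conductor at $P$, we have
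\begin{equation}\label{gos}
\sum_{P\in\PP^1}\big(2-\dim A[\ell]^{I_P}+\delta_P\big)\geq4 .
\end{equation}
Indeed, the direct image of $A[\ell]$ on $\PP^1$ has $H^0=0$, and $H^2=0$ by duality and the Weil pairing. By the Grothendieck--Ogg--Shafarevich formula \cite[V.2.12]{Milne}, the sum equals $4+\dim H^1$.

If $A$ has bad reduction somewhere, then $A(k(t))$ is finitely generated, so \eqref{gos} holds for large $\ell$. A point $P$ contributes $0$ for good reduction, at most $1$ for multiplicative reduction, and at most $2+\delta_P$ in any case.
\end{enumerate}

\subsection{Vector fields along the fibers}
Put $\Lg=H^0(X,T_X)$. Restricting derivations to $f_*\OO_X=\OO_C$ gives a map $f_*:\Lg\to H^0(C,T_C)$ compatible with $p$-th powers. Its kernel $\Lv$ is the space of \emph{vertical} vector fields.

\begin{Lemma}\label{tangent}
Let $0\neq D\in\Lg$ and let $mF$ be a fiber.
\begin{enumerate}[(i)]
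\item The zeros of $D$ lie in finitely many fibers.
\item Either $D$ is tangent to every component of $F$, or $F$ is smooth, $\OO_F(F)$ is trivial, and $D$ is everywhere transversal to $F$.
\item If $F$ is singular, then $f_*D$ vanishes at $f(F)$. Hence, if $f_*D\neq0$ and $\chi>0$, then $C\cong\PP^1$ and $f$ has one or two singular fibers.
\end{enumerate}
\end{Lemma}

\begin{proof}
Zeros of $D$ lie over zeros of $f_*D$. If $f_*D=0$, then $D$ is a non-zero vector field on the genus one curve $X_\eta$, where it has no zeros. This proves (i).

The normal part of $D$ along a component $\Gamma$ is a section of $\OO_\Gamma(\Gamma)$. If $F$ is reducible, this bundle has degree $-2$. Otherwise it has degree $0$, so the section is zero or nowhere zero, and it vanishes at any singular point of $\Gamma$. This proves (ii).

For (iii), evaluate $df(D)$ at a singular point of the scheme $F$, where $df=0$.
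\end{proof}

A derivation preserving the ideal of a reduced curve also preserves the ideal $(h)$ of each of its formal branches, by the Leibniz rule. So the quotient $D(h)/h$ in the next lemma is regular.

\begin{Lemma}\label{local}
Let $D\in\Lg$ be multiplicative and let $Q$ be a zero of $D$ on the fiber $mF$.
\begin{enumerate}[(i)]
\item $F_{\red}$ has a formal branch $h=0$ at $Q$ such that $D(h)/h$ is a unit.
\item $Q$ is not the singular point of an exceptional fiber.
\end{enumerate}
\end{Lemma}

\begin{proof}
By Lemma \ref{tangent} (ii) and (M1), we can write $D=ax\partial_x+by\partial_y$ with $(a,b)\neq(0,0)$, and each branch is defined by an eigenvector. We need a branch of non-zero weight.

If one weight vanishes, say $b=0$, then $D$ vanishes along $x=0$. By Lemma \ref{tangent} (i) this curve is a branch of $F_{\red}$, and its weight is $a\neq0$. If $ab\neq0$, any smooth branch will do, since its weight is $a$ or $b$.

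The only remaining case is that $Q$ is the cusp $h=0$ of a fiber of type $\II$. There is no smooth branch, so $ab\neq0$. The quadratic part of $h$ is a square, and we may assume that it is $y^2$. For $a=b$ this is a linear change of coordinates. For $a\neq b$ we have $p\neq2$, so $x^2,xy,y^2$ have distinct weights and only one of them occurs in $h$. Since the cusp is ordinary, $x^3$ also occurs in $h$. Thus $h$ has weight $2b=3a$. As $ab\neq0$, this forces $p>3$, and the weight is non-zero. This proves (i), and (ii) for type $\II$.

Finally, suppose that $p=2$ and $Q$ is the singular point of a fiber of type $\III$. We may take $y=0$ to be one branch. The equation of the other contains both $y$ and $x^2$, so $b=2a=0$. Then $x=0$ is a third branch, which is absurd.
\end{proof}

\begin{Proposition}\label{key}
If $X$ has a multiplicative vector field, then $f$ has small conductors.
\end{Proposition}

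\begin{proof}
Let $D$ be such a vector field. Let $B$ be the union of the finitely many reduced fibers that are singular or contain a zero of $D$. Let $\Sigma$ be the singular scheme of $B$, defined locally by $(h,h_x,h_y)$ for an equation $h$ of $B$. The sheaf $T=T_X(-\log B)$ of vector fields tangent to $B$ fits into an exact sequence
\[
0\to T\to T_X\to\OO_B(B)\to\OO_\Sigma\to0 .
\]
It is reflexive, hence locally free of rank $2$. By Lemma \ref{tangent} (ii), $D$ is a section of $T$.

This section vanishes nowhere. We only have to check this at a zero $Q$ of the vector field $D$. There, the branch $h=0$ from Lemma \ref{local} (i) gives a linear form $\theta\mapsto\theta(h)/h$ on the completed stalk of $T$ that sends $D$ to a unit. Therefore $c_2(T)=0$. The exact sequence gives $c(T)=c(T_X)(1+B)^{-1}(1-[\Sigma])$, and $K_X\cdot B=0$. We obtain
\begin{equation}\label{chern}
c_2(X)=\operatorname{length}(\Sigma)-B^2 .
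\end{equation}

We claim that each fiber in $B$ contributes $e(F)+\varepsilon_F$ to the right hand side. Type $\I_n$ contributes $n$. A normal crossing tree of $r$ curves of self-intersection $-2$ contributes $(r-1)+2=e(F)$. For the three other types we have $F_{\red}^2=0$, and $\Sigma$ is as follows.
\begin{equation}\label{table}
\begin{array}{|c|c|c|c|c|c|}\hline
\text{Type}&h&e(F)&p&\text{Ideal of }\Sigma&\text{Length}\\ \hline
\II&y^2-x^3&2&>3&(x^2,y)&2\\
&&&3&(x^3,y)&3\\
&&&2&(x^2,y^2)&4\\ \hline
\III&y(y-x^2)&3&>2&(x^3,2y-x^2)&3\\
&&&2&(x^2,y^2)&4\\ \hline
\IV&xy(x+y)&4&\text{any}&(x^2+2xy,\,y^2+2xy)+\mm^3&4\\ \hline
\end{array}
\end{equation}
This proves the claim. Comparing \eqref{chern} with (E2) gives $\sum\delta_F=\sum\varepsilon_F$. Since $\delta_F\geq\varepsilon_F$ by (E3), equality holds for every fiber.
\end{proof}

\section{The vertical component}\label{vertical}

We first determine the size of $\Lv$, and then study group schemes acting trivially on $C$.

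\begin{Lemma}\label{dimv}
Suppose that $X_\eta$ is ordinary or that no fiber is multiple. Then $\dim\Lv\leq1$. If $\chi>0$ and $\Lv\neq0$, then $p>0$ and $\Lv$ is spanned by a multiplicative vector field.
\end{Lemma}

\begin{proof}
Let $T_{X/C}=\ker(T_X\to f^*T_C)$. Then $\mathcal M=f_*T_{X/C}$ is a line bundle on $C$ with $\Lv=H^0(C,\mathcal M)$.

Suppose first that all multiplicities are invertible in $k$. Let $R$ be the divisorial part of the zero scheme of $df$. Taking determinants and using (E1), we get
\[
T_{X/C}\cong\omega_X^{-1}\otimes f^*\omega_C\otimes\OO_X(R)\cong f^*\mathcal L\otimes\OO_X(R'),\qquad R'=R-\sum(m_i-1)F_i .
\]
Near a point of a fiber $mF$, a parameter of $C$ has the form $uh^m$, with $u$ a unit and $h$ an equation of $F$. Differentiating shows that $R'$ is effective and contains no component of multiplicity one of $F$. Hence $f_*\OO_X(R')=\OO_C$ and $\deg\mathcal M=-\chi$. So $\dim\Lv\leq1$, and $\Lv=0$ if $\chi>0$.

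Otherwise, $p>0$ and $X_\eta$ is ordinary. The map $D\mapsto D^p$ is $p$-linear over $\OO_C$ on $\mathcal M$, and it is non-zero because $X_\eta$ is ordinary. It defines a non-zero map $\mathcal M^{\otimes p}\to\mathcal M$. Thus $\deg\mathcal M\leq0$ and $\dim\Lv\leq1$. A generator of $\Lv$ satisfies $D^p=cD$ with $c\in k^\times$, so a multiple of it is multiplicative.
\end{proof}

\begin{Lemma}\label{constant}
If $C\cong\PP^1$ and $\chi=0$, then $\Lv\neq0$.
\end{Lemma}

\begin{proof}
By (E2), $J$ has good reduction everywhere. As $\PP^1$ is simply connected and the modular curves $Y(\ell)$ are affine, $J\cong E_K$ for an elliptic curve $E$ over $k$. Let $H\subseteq\Aut_X$ be the closed subgroup scheme of automorphisms over $C$. Its Lie algebra is $\Lv$. Choose an algebraically closed field $k'\supsetneq k$. Translation by a point of $E(k')\setminus E(k)$ on the generic fiber extends to $X_{k'}$, by uniqueness of relatively minimal models, and is not defined over $k$. So $H(k')\neq H(k)$, and $H$ is not \'etale.
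\end{proof}

\begin{Proposition}\label{verticalgroup}
Suppose that $f$ is not isotrivial. Let $G\subseteq\ker(f_*)$ be a connected subgroup scheme whose Lie algebra is spanned by a multiplicative vector field $D$. Then the following hold:
\begin{enumerate}[(i)]
\item $G\cong\mu_{p^n}$ for some $n\geq1$.
\item If $p^n\geq3$, then \eqref{igusa} holds.
\item If $mF$ is an additive or supersingular fiber, then $p^n\mid m$.
\end{enumerate}
\end{Proposition}

\begin{proof}
The action on $X_\eta$ gives a homomorphism $G_K\to J$. It is injective on Lie algebras, so its kernel is finite \'etale. If $\dim G>0$, then $G$ is an elliptic curve over $k$ and $G_K\to J$ is an isogeny, which makes $j$ constant. Hence $G$ is infinitesimal and $G_K\cong J[\Fr^n]$ for some $n$. As $j\notin k$, the curve $J$ is ordinary, and (i) follows.

The Cartier dual of the isomorphism $(\mu_{p^n})_K\cong J[\Fr^n]$ gives a $K$-rational generator of the kernel of the $n$-fold Verschiebung $J^{(p^n)}\to J$. For $p^n\geq3$, ordinary elliptic curves with such a generator are classified by an open part of the Igusa curve of level $p^n$. This is a smooth connected projective curve whose genus is the right hand side of \eqref{igusa}; see \cite{Igusa} and \cite[Chapter 12]{KM}. Since $j$ is not constant, $C$ dominates this curve. This proves (ii).

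For (iii), suppose first that $D$ is transversal to $F$. The action map $G\times F\to X$ is finite and injective on points and tangent spaces, so it is a closed immersion. It factors through $mF$, hence $p^n\leq m$. By Lemma \ref{tangent} (ii) and (E1), $m$ is a power of $p$, so $p^n\mid m$.

Now suppose that $D$ is tangent to $F$, and let $U$ be a connected component of $F^{\sm}$. We claim that $G$ fixes a point $Q\in U$. By (M2), $D$ has a zero on $U$. If this zero is isolated in $X$, then $G$ fixes it by (M1) and (M3). Otherwise, by Lemma \ref{tangent} (i), the closure of $U$ is a connected component of the smooth zero scheme of $D$, so $G$ acts on $U$. If this action is trivial, the claim is clear. If not, $G$ acts through a faithful quotient $\mu_{p^r}$. The subgroup $\mu_p$ of this quotient has an isolated reduced fixed point on $U$ by (M1) and (M2), and $G$ fixes it by (M3).

Let $x$ be an equation of $F$ at $Q$, with class $\bar x\in\mm_Q/\mm_Q^2$. By Lemma \ref{local} (i), $\bar x$ is an eigenvector of $D$ of non-zero weight. Expand $\bar x$ in a basis of $G$-eigenvectors, and let $z$ be a basis vector that occurs. Its $G$-weight $w\in\mathbb Z/p^n\mathbb Z$ is then prime to $p$. A parameter of $C$ at $f(Q)$ is $G$-invariant, and its initial form is a non-zero multiple of $\bar x^m$, in which $z^m$ occurs. Thus $mw=0$, that is, $p^n\mid m$.
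\end{proof}

\section{The horizontal component}\label{horizontal}

A non-trivial horizontal component will lead us to fibrations over $\PP^1$ with at most two singular fibers. These are controlled by the conductor inequality.

\begin{Lemma}\label{few}
Suppose that $C=\PP^1$.
\begin{enumerate}[(i)]
\item If $f$ has exactly one singular fiber, then $p\in\{2,3\}$, $f$ is isotrivial, and $X$ has no multiplicative vector field.
\item If $f$ is not isotrivial, has at most two singular fibers, and has small conductors, then $f$ is special.
\end{enumerate}
\end{Lemma}

\begin{proof}
For (i), place the singular fiber $mF$ over $\infty$. By (E4) we have $\delta_F\geq2$, so $p\in\{2,3\}$. If $X$ had a multiplicative vector field, Proposition \ref{key} would force $F$ to have type $\II$ with $\delta_F=2$, and (E2) would give $12\chi=4$. If $j$ is not constant, it has a pole at $\infty$, so $p=2$ by (E3). By Lemma \ref{twist} (i), a twist of $J$ then has multiplicative reduction at $\infty$ and good reduction elsewhere. This contradicts (E4).

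For (ii), there are exactly two singular fibers, by (i) and (E2). Place them over $0$ and $\infty$ so that $j$ has a pole of order $n\geq1$ at $\infty$, and denote their indecomposable parts by $F_0$ and $F_\infty$. The fiber over $\infty$ is not exceptional. For $p=3$ this follows from (E3). For $p=2$, a minimal Weierstrass equation at an exceptional fiber has $v(\Delta)=4$ and $v(a_1)\geq1$, so $j=a_1^{12}/\Delta$ is regular there. Hence $\delta_{F_\infty}=0$. By (E3) and Lemma \ref{twist} (i), either $F_\infty$ has type $\I_n$, or $p\neq2$ and it has type $\I_n^*$.

Let $A$ be $J$ in the first case and the twist of $J$ by $\sqrt t$ in the second. Then $A$ has type $\I_n$ at $\infty$, good reduction outside $\{0,\infty\}$, and Swan conductor $\delta_{F_0}$ at $0$. By (E4) we get $\delta_{F_0}\geq1$, so $F_0$ is exceptional. If $\delta_{F_0}=2$, replace $A$ by the twist from Lemma \ref{twist} (ii). Using (E4) again, we see that $A$ now has Swan conductor exactly $1$ at $0$.

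Suppose that a prime $\ell\neq p$ divides $n$. The Tate parameter of $A$ at $\infty$ is then an $\ell$-th power, so $A[\ell]$ is unramified at $\infty$. Thus the sum in \eqref{gos} is at most $3$. On the other hand, wild inertia at $0$ acts non-trivially on $A[\ell]$, and a non-trivial element of $p$-power order in $\mathrm{SL}_2(\FF_\ell)$ does not have $1$ as an eigenvalue. So $A(k(t))[\ell]=0$, contradicting \eqref{gos}.

Therefore $n=p^i$ for some $i\geq0$. By (E2), the possibilities are as follows.
\[
\begin{array}{|c|c|c|c|c|}\hline
p&F_0&F_\infty&c_2(X)&12\mid c_2(X)\text{ if and only if}\\ \hline
3&\II&\I_n&3+3^i&i\geq2\text{ is even}\\
3&\II&\I_n^*&9+3^i&i\text{ is odd}\\
2&\II\text{ or }\III&\I_n&4+2^i&i\geq3\text{ is odd}\\ \hline
\end{array}
\]
These are the special configurations.
\end{proof}

\begin{Proposition}\label{height}
If $\Lg$ is spanned by a multiplicative vector field $D$ and $f$ has an exceptional fiber $mF$, then $\Aut_X^0\cong\mu_p$.
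\end{Proposition}

\begin{proof}
Put $G=\Aut_X^0$, so that $G[\Fr]=\mu_p$. Let $Q$ be the singular point of $F$. By Lemma \ref{local} (ii), $D$ does not vanish at $Q$, so it vanishes identically on no component of $F$. By (M2), $D$ has a zero $Q'\in F^{\sm}$. This zero is isolated in $X$ by Lemma \ref{tangent} (i), so $G$ fixes $Q'$ by (M1) and (M3).

Thus $G$ acts on the Hilbert scheme of curves in $X$ passing through $Q'$. Its tangent space at $F$ is $H^0(F,\OO_F(F)(-Q'))$. This space is zero, because $F$ is reduced and connected and $\OO_F(F)$ has degree $0$ on each component. So $F$ is an isolated reduced point, and $G$ preserves $F$. Hence $G$ also preserves the singular scheme $\Sigma$ of $F$.

The orbit map $G\to X$ of $Q$ therefore factors through $\Sigma$. It is injective on the tangent space at the identity, since $D(Q)\neq0$. It follows that $G$ is infinitesimal and $G\to\Sigma$ is a closed immersion. By \eqref{table}, the ideal of $\Sigma$ contains $x^p$ and $y^p$ in all three exceptional cases. So every element of the maximal ideal of $\OO_G$ has vanishing $p$-th power, that is, $G=G[\Fr]$.
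\end{proof}

\section{Examples}\label{examples}

Fix a prime $p$ and an integer $n\geq1$. We construct elliptic surfaces with at least $n+1$ independent vertical vector fields, first over the projective line and then over any curve.

\begin{Example}[\emph{Over $\PP^1_{\FF_p}$}]\label{basic}
Let $E$ be a supersingular elliptic curve over $\FF_p$ and let $\partial\neq0$ be an invariant vector field on $E$, so that $\partial^p=0$. Let $u$ be a coordinate on $\PP^1$ and $v=1/u$. On the two standard charts of $S=E\times\PP^1$, consider
\[
\theta=\partial_u+u^{np}\partial\qquad\text{and}\qquad v^{np}\theta=\partial-v^{np+2}\partial_v .
\]
Each is regular and nowhere zero on its chart and has vanishing $p$-th power, so it defines a free $\alpha_p$-action there. The two quotients glue to a surface $X_0$, whose regular functions are the regular functions on $S$ killed by $\theta$. It is smooth because $S\to X_0$ is faithfully flat, and projective because it is finite over $S^{(p)}$.

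The function $t=u^p$ defines a morphism $f_0:X_0\to\PP^1$ with geometrically irreducible fibers. Its pullback along the $\alpha_p$-torsor $\Aff^1_u\to\Aff^1_t$ is $E\times\Aff^1_u$. So $f_0$ is an elliptic surface, smooth over $\Aff^1_t$.

The derivations $t^i\partial$ commute with $\theta$ and kill $t$. They therefore induce vertical rational vector fields on $X_0$, which are non-zero as one sees after the above pullback. On functions killed by $\theta$, we have
\[
t^i\partial=v^{p(n-i)+2}\partial_v .
\]
For $0\leq i\leq n$, the left side is regular on the first chart and the right side on the second. Hence $\partial,t\partial,\dots,t^n\partial$ are global vector fields on $X_0$.
\end{Example}

\begin{Example}[\emph{Over an arbitrary curve}]\label{anycurve}
Let $C$ be a smooth projective geometrically connected curve over a field $L$ of characteristic $p$. Closed points with separable residue field are dense in $C$, so there is an effective divisor $N$, \'etale over $L$, with $\deg N>g(C)$. By Riemann--Roch, there is a non-constant $\varphi\in H^0(C,\OO_C(N))$. Its polar divisor is contained in $N$, so $\varphi:C\to\PP^1_L$ is \'etale over $\infty$.

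Let $X\to C$ be the pullback of $(f_0)_L$ along $\varphi$. Over each point of $\PP^1_L$, one of the maps $(f_0)_L$ and $\varphi$ is smooth, so $X$ is smooth over $L$. The fibers are geometrically irreducible, so $X\to C$ is an elliptic surface. Vertical vector fields pull back under base change. This gives the $L$-linearly independent vector fields $\partial,\varphi\partial,\dots,\varphi^n\partial$ on $X$.
\end{Example}

\section{Proofs of the main theorems}\label{proofs}

Let $s$ be the number of singular fibers of $f$. A non-isotrivial $f$ has $s>0$ and ordinary generic fiber.

\begin{proof}[Proof of Theorem (A)]
Part (iii) is Example \ref{anycurve}. In (i) and (ii), Lemma \ref{dimv} applies and gives
\[
\dim\Lg\leq\dim\Lv+h^0(C,T_C)\leq4 .
\]
Suppose that $\dim\Lg\geq2$. Then $f_*\Lg\neq0$, so $g(C)\leq1$. By Lemma \ref{tangent} (iii), we have $s\leq2$, and $C\cong\PP^1$ if $s>0$.

Suppose that $s=1$. By Lemma \ref{few} (i), $p>0$ and $X$ has no multiplicative vector field. Thus $\Lv=0$ by Lemma \ref{dimv}, and $f_*$ identifies $\Lg$ with the two-dimensional space of vector fields on $\PP^1$ vanishing at a given point. This space contains the multiplicative vector field $t\partial_t$ for a suitable coordinate $t$, a contradiction.

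So $s\in\{0,2\}$. In either case $\Lv\neq0$: if $s=2$ or $g(C)=1$, this holds because $\dim f_*\Lg=1$, and otherwise it is Lemma \ref{constant}. Choose $0\neq D\in\Lv$ and $D'\in\Lg\setminus\Lv$. Then $D\wedge D'$ is a non-zero section of $\omega_X^{-1}$. Its divisor $W$ is supported in fibers by (E1), and its support contains every singular fiber by Lemma \ref{tangent} (ii).

If $s=2$, then $W$ is disconnected. Since $-K_X\sim W>0$, we have $h^2(X,\OO_X)=0$, and $\chi>0$ gives $h^1(X,\OO_X)=0$. By Serre duality, $H^1(X,\OO_X(-W))=0$, so $W$ is connected. This contradiction shows that $s=0$, which proves (i).

Now $\chi=c_2(X)=K_X^2=0$. If $W\neq0$, then $X$ has Kodaira dimension $-\infty$, and these invariants make it a $\PP^1$-bundle over an elliptic curve. If $W=0$, then $D$ and $D'$ trivialize $T_X$. By \cite{BM2,BM3}, $X$ is Abelian, bielliptic or quasi-bielliptic, and $\omega_X\cong\OO_X$. In the last case, the Albanese map onto an elliptic curve is generically smooth but not smooth. It then gives a non-zero global $1$-form with a zero, which is impossible as $\Omega_X$ is trivial. An Abelian surface containing an elliptic curve is isogenous to a product by Poincar\'e reducibility. Finally, the list in \cite{BM2} shows that bielliptic surfaces with trivial canonical bundle exist exactly for $p\in\{2,3\}$.
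\end{proof}

\begin{proof}[Proof of Theorems (B) and (C)]
Put $G=\Aut_X^0$. If $\Lg=0$, then $G$ is trivial and there is nothing to prove. Otherwise $\Lg=kD$ by Theorem (A) (i).

We claim that $p>0$ and that $D$ can be chosen multiplicative. If $D$ is vertical, this is Lemma \ref{dimv}. If not, then $C\cong\PP^1$ and $s=2$ by Lemmas \ref{tangent} (iii) and \ref{few} (i). Lemma \ref{few} (ii) excludes $p=0$, where conductors are always small. After scaling $D$ and choosing a coordinate, $f_*D=t\partial_t$. Hence $D^p-D\in\Lv=0$, proving the claim.

If $G$ acts trivially on $C$, all assertions follow from Proposition \ref{verticalgroup}. So suppose that it acts non-trivially. The vector field $D$ has a zero on each singular fiber $mF$: at the nodes if $F$ has type $\I_n$, and by (M2) if $F$ is additive. The connected component of the zero scheme of $D$ through such a point is reduced by (M1), so $f$ maps it to the reduced point $f(F)$ by Lemma \ref{tangent} (i). It is $G$-stable by (M3). Hence $G$ fixes $f(F)$.

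A non-trivial subgroup scheme of $\Aut_C^0$ has no fixed point if $g(C)=1$, and at most two if $g(C)=0$. Therefore $C\cong\PP^1$ and $s\leq2$. By Proposition \ref{key} and Lemma \ref{few} (ii), $f$ is special. By Proposition \ref{height}, $G\cong\mu_p$, with $p\in\{2,3\}$. This proves Theorem (B), and we are in the case excluded from Theorem (C) (ii). Theorem (C) (i) holds because the right hand side of \eqref{igusa} is $0$ for $p^n=3$.
\end{proof}

\begin{proof}[Proof of Theorem (D)]
If $s=0$, we are in Case (i) by (E2). Otherwise $\chi>0$, and $\Lv=0$ by the first case in the proof of Lemma \ref{dimv}. By Lemma \ref{tangent} (iii), $C\cong\PP^1$ and $s\leq2$. If $s=1$, we are in Case (iv) by Lemma \ref{few} (i).

Let $s=2$. Then $f$ has small conductors. This is clear for $p=0$. For $p>0$, the vector field $t\partial_t$ lifts to $X$, the lift is multiplicative because $\Lv=0$, and Proposition \ref{key} applies. If $f$ is not isotrivial, we are in Case (iii) by Lemma \ref{few} (ii).

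If $f$ is isotrivial, then by (E3) it has no fiber of type $\I_n$ or $\I_n^*$ with $n\geq1$. So $e(F)+\delta_F\leq10$ for both singular fibers, and (E2) gives $\chi=1$. By (E1), $\omega_X\cong f^*\OO_{\PP^1}(-1)$. All plurigenera vanish and $h^1(X,\OO_X)=0$, so $X$ is rational by Castelnuovo's criterion. As $K_X^2=0$, it contains a $(-1)$-curve, which is a section of $f$ by adjunction. This is Case (ii).
\end{proof}

\section{Appendix: Two quadratic twists}\label{appendix}

Twisting by a quadratic character does not change the reduction type or the Swan conductor at points where the character is unramified. The following twists, which also appear in \cite{Martin}, were used in Lemma \ref{few}.

\begin{Lemma}\label{twist}
Let $A$ be an elliptic curve over $k(t)$ and let $p=2$.
\begin{enumerate}[(i)]
\item If $j(A)$ has a pole of order $n\geq1$ at $\infty$, then some twist of $A$ by a quadratic character unramified on $\Aff^1$ has type $\I_n$ at $\infty$. If moreover $\delta_\infty=0$, then $A$ itself has type $\I_n$ there.
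\item If $A$ has type $\II$ at $0$ with $\delta_0=2$, then some twist of $A$ by a quadratic character unramified outside $0$ has Swan conductor at most $1$ at $0$.
\end{enumerate}
\end{Lemma}

\begin{proof}
In (i), the curve $A$ is, over $k((1/t))$, the twist of a Tate curve of type $\I_n$ by a character of order at most $2$ (see \cite[Chapter V]{Sil}). Such a character is given by $z^2+z=d$ with $d\in k[t]$, and this equation defines a global character unramified on $\Aff^1$. If the local character is non-trivial, it is wildly ramified. Then an element of wild inertia acts on $A[\ell]$ as $-1$, so $\delta_\infty>0$.

In (ii), choose a minimal equation
\[
y^2+(a_1x+a_3)y=x^3+a_2x^2+a_4x+a_6
\]
at $0$ with $v(a_i)\geq1$ for all $i$. We have $v(\Delta)=4$ and $\Delta\equiv a_3^4\bmod t^5$, so $v(a_3)=1$. For $c\in k$, twisting by $z^2+z=c/t$ adds $(c/t)(a_1x+a_3)^2$ to the right hand side. This leaves $\Delta$ unchanged and keeps all $v(a_i)\geq1$. For a suitable $c$, the new $a_6$ is divisible by $t^2$. The new equation is still minimal, and it defines a singular surface. The new fiber is thus additive and reducible, so its Euler number is at least $3$. Its Swan conductor is at most $4-3=1$.
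\end{proof}

\end{document}
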